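# Monomial bases of Garsia–Haiman modules beyond hooks and two rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit monomial basis of the Garsia–Haiman module for every partition that does not contain (3,3,2). For an arbitrary partition, we construct monomial bases of the components of degree one and of next-to-top degree in either set of variables. The proofs are elementary, do not use the n! theorem, and work over ℤ and over every field.

## 1. Introduction

Let $\mu$ be a partition of $n$, drawn in French notation, with column heights $\lambda_1\ge\lambda_2\ge\cdots$. The cell $(j,r)$ lies in column $j$ and row $r$. A *filling* is a bijection from the cells to $[n]=\{1,\dots,n\}$. Put
$$\Delta_\mu=\det\big(x_t^{j-1}y_t^{r-1}\big)_{t\in[n],\ (j,r)\in\mu}.$$
Its degrees in $\mathbf x$ and $\mathbf y$ are
$$N_x=\sum_{i<j}\lambda_j,\qquad N_y=\sum_j\binom{\lambda_j}{2},$$
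and we set $N=N_x+N_y$. The Garsia–Haiman module $M_\mu$ is the $\mathbb Q$-span of all partial derivatives of $\Delta_\mu$.

Let $\tau$ be the linear functional sending a monomial to its coefficient in $\Delta_\mu$. For $K$ a field or $\mathbb Z$, define the bigraded ring
$$R_\mu(K)=K[\mathbf x,\mathbf y]\big/\{f:\tau(fg)=0\text{ for all }g\}.$$
Over $\mathbb Q$, the constant term of $f(\partial)\Delta_\mu$ is a fixed nonzero multiple of $\tau(f)$. Hence $f\mapsto f(\partial)\Delta_\mu$ identifies $R_\mu(\mathbb Q)$ with $M_\mu$. A monomial basis of $R_\mu(\mathbb Q)$ is thus a basis of $M_\mu$ consisting of monomial derivatives of $\Delta_\mu$.

### Known results

Haiman [Ha] proved that $\dim M_\mu=n!$, and Griffeth [Gr] recently gave another proof. The problem of finding an explicit basis is open; see [Ch, Problem 1]. The best previous results I know are these.

* **Hooks.** Aval [Av] gave a monomial basis for $\mu=(a,1^c)$. Other bases appear in [ARR].
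* **Two rows or two columns.** Assaf and Garsia [AG] gave a "kicking" basis whose leading terms are monomials. Khoroshkin and Makedonskyi [KM] recently gave generators and relations.
* **Generalized hooks.** Reiner [Re] proved the $n!$ statement combinatorially for $\mu=(a,2,1^c)$.
* **Arbitrary $\mu$, extreme degrees.** Bases of $R_\mu(\mathbb Q)$ are known in $\mathbf y$-degree $0$ [GP, CC] and in the top $\mathbf y$-degree $N_y$ [BG, Av, Ch].

### New results

Let $K$ be $\mathbb Z$ or any field.

**Theorem A.** *Let $\mu=(a,b,1^c)$ with $a\ge b\ge1$ and $c\ge0$. The $n!$ monomials $\mathfrak m_\sigma$ defined in §3.1, one for each filling $\sigma$, form a basis of $R_\mu(K)$.*

Exchanging $\mathbf x$ and $\mathbf y$ treats the conjugate shapes $(a,2^b,1^c)$. Together these cover **all partitions not containing $(3,3,2)$**, whereas hooks are the partitions not containing $(2,2)$. These two three-parameter families contain all the two-parameter families listed above.

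**Theorem B.** *Let $\mu$ be any partition and $d\in\{0,1\}$. The monomials attached in §4.1 to the sets of fillings $\mathcal L_d$ and $\mathcal H_d$ form bases of the components of $R_\mu(K)$ of $\mathbf y$-degree $d$ and $N_y-d$, respectively.*

Here the degrees $1$ and $N_y-1$ are new. Conjugation gives the same result for $\mathbf x$-degrees. I do not obtain a basis of the whole module when $\mu\supseteq(3,3,2)$.

### Sources of the method

The method builds on the orbit harmonics of Garsia and Haiman [GH]. Their criterion, recalled in [AG, §2.3], requires a symmetric degree distribution. Proposition 1 below requires only the correct mean degree, which can be computed two columns at a time.

The priority rule at level $0$ adapts that of [GP]. The levels come from descent monomials [GS], and "covering" in §4 is a variant of the triples of [HHL]. Filtering first by $\mathbf y$-monomials follows [CO, Ch]. Separating the columns while keeping each one nonreduced is also the viewpoint of the fusion products in [KM].

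## 2. A mean-degree criterion

We use the following classical facts, valid over any field $F$. For a set $B$ of size $m$, let $C(B)$ be the quotient of $F[y_t:t\in B]$ by the elementary symmetric polynomials of positive degree. This coinvariant algebra has dimension $m!$ and top degree $\binom m2$. Define $\int y^\eta$ to be the sign of $\eta$ if $\eta$ is a permutation of $(0,\dots,m-1)$, and $0$ otherwise. Then $\int fg$ is a well-defined nondegenerate pairing on $C(B)$.

### The deformation

Let $K$ be a field. Take parameters $\alpha_j,\beta_r$, where some of the $\beta_r$ are $0$ and all other parameters are independent indeterminates. Put $F=K(\alpha,\beta)$. The polynomials
$$\nu_{j,r}=\prod_{i<j}(x-\alpha_i)\prod_{k<r}(y-\beta_k)$$
form a basis of $F[x,y]$. We have $x\nu_{j,r}=\nu_{j+1,r}+\alpha_j\nu_{j,r}$, and similarly for $y$. So the $\nu_{j,r}$ with $(j,r)\notin\mu$ span an ideal. Let $A$ be the quotient by this ideal, and define
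$$\tilde\tau:\ F[\mathbf x,\mathbf y]=F[x,y]^{\otimes n}\longrightarrow{\textstyle\bigwedge^n}A\cong F.$$
The last identification uses the wedge of the $\nu_{j,r}$, with the cells ordered as in $\Delta_\mu$.

For a monomial $\mathfrak m$, the value $\tilde\tau(\mathfrak m)$ is a homogeneous polynomial in the parameters, of degree $\deg\mathfrak m-N$. It specializes to $\tau(\mathfrak m)$ when all parameters are $0$. In particular,
$$\tilde\tau=0\text{ in degrees below }N,\qquad \tilde\tau=\tau\text{ in degree }N.\tag{1}$$

Evaluating at $x=\alpha_j$ gives a map
$$A\longrightarrow\prod_j F[y]\Big/\prod_{r\le\lambda_j}(y-\beta_r).$$
It is surjective by the Chinese remainder theorem, and hence bijective by dimension. Thus $A$ is a product of algebras $A_P=F[y]/(y-y_P)^{m_P}$. Here $P=(x_P,y_P)$ runs over the distinct points $(\alpha_j,\beta_r)$ with $(j,r)\in\mu$, and $m_P$ is the number of cells giving $P$.

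Accordingly, $A^{\otimes n}$ is a product indexed by maps $\gamma$ from $[n]$ to these points. The functional $\tilde\tau$ vanishes on the factor $\gamma$ unless $|\gamma^{-1}(P)|=m_P$ for every $P$. On each remaining factor it is a nonzero multiple of the product of the functionals $\int$, taken in the variables $y_t-y_{\gamma(t)}$.

The quotient of $F[\mathbf x,\mathbf y]$ by the radical of the form $\tilde\tau(fg)$ is therefore
$$Q=\prod_{\gamma:\ |\gamma^{-1}(P)|=m_P}\ \bigotimes_P C(\gamma^{-1}(P)).\tag{2}$$
On the factor $\gamma$, the variable $x_t$ acts as the scalar $x_{\gamma(t)}$. We have $\dim Q=n!$. If all $\beta_r$ are $0$, then $Q$ is graded by $\mathbf y$-degree, and $Q_d$ pairs perfectly with $Q_{N_y-d}$.

**Proposition 1.** *Let $f_1,\dots,f_p$ and $f'_1,\dots,f'_p$ be polynomials whose homogeneous parts of highest total degree are monomials $\mathfrak m_i$ and $\mathfrak m'_i$. Suppose that*
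$$\sum_i\deg \mathfrak m_i+\sum_i\deg \mathfrak m_i'=pN.$$

1. *If both lists are bases of $Q$, then both lists of monomials are bases of $R_\mu(K)$.*
2. *Suppose all $\beta_r=0$, and the lists are $\mathbf y$-homogeneous bases of $Q_d$ and $Q_{N_y-d}$. Then the lists of monomials are bases of the corresponding components of $R_\mu(K)$.*

*If the hypotheses hold for the same monomials over every field, then the conclusion also holds over $\mathbb Z$.*

*Proof.* The determinant $\det\big(\tilde\tau(f_if'_j)\big)$ is nonzero. Compare its expansion with that of $G=\det\big(\tau(\mathfrak m_i\mathfrak m'_j)\big)$.

By (1), a permutation $\pi$ contributes to either determinant only if $\deg\mathfrak m_i+\deg\mathfrak m'_{\pi(i)}\ge N$ for all $i$. The hypothesis then forces equality for all $i$, and by (1) the two contributions agree. Thus $G\ne0$ in $K$, so each list of monomials is independent in $R_\mu(K)$.

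Now consider the matrix $\big(\tilde\tau(\mathfrak m\mathfrak m')\big)$ indexed by all monomials, of the prescribed $\mathbf y$-degrees in case 2. It has rank $p$. Its minors of size $p+1$ vanish as polynomials in the parameters, so they vanish when the parameters are $0$. Hence $R_\mu(K)$, or each of the two components, has dimension at most $p$.

Finally, if the integer $G$ is nonzero in every field, then $G=\pm1$. Expand an integer polynomial in either rational basis and pair with the other list. The coefficients solve an integer linear system of determinant $\pm1$, so they are integers. ∎

We will prove independence in $Q$ by triangularity, using orders of the following kind. Compare two words of equal length at the first place where they differ, using a linear order on letters (a *priority*) that depends only on their common prefix. The word with the higher-priority letter comes first. This is a linear order on words, namely the order of the leaves of a planar tree.

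## 3. Proof of Theorem A

### 3.1. The monomials

Let $\sigma$ be a filling of $(a,b,1^c)$. Write $u_1,\dots,u_a$ for its first row and $v_1,\dots,v_b$ for its second row. The remaining entries, from bottom to top, are $w_1,\dots,w_c$; they form the *leg*.

For $j\le b$, call $\{u_j,v_j\}$ a *domino*. This domino and its column are *raised* if $v_j<u_j$. Put $\varepsilon=1$ if column $1$ is raised, and $\varepsilon=0$ otherwise. A leg entry $w$ is *late* if either $\varepsilon=0$ and $w>u_1$, or $\varepsilon=1$ and $w<v_1$.

Let $G_j=\{u_j,v_j\}$ if $j\le b$ and column $j$ is not raised. Otherwise let $G_j=\{u_j\}$. Put
$$q_j(t)=\begin{cases}0&\text{if column $j$ is raised and }t<v_j,\\ |G_j\cap[t,n]|&\text{otherwise.}\end{cases}$$

Each entry $t$ receives a *level* $\ell(t)$ and a set of columns $E(t)$, as follows.

* If $t\in G_j$, then $\ell(t)=0$ and
$$E(t)=\{i:q_i(t)>q_j(t)\}\cup\{i<j:q_i(t)=q_j(t)\}.$$
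* If $t=v_j$ and column $j$ is raised, then $\ell(t)=1$ and
$$E(t)=\{i<j:\text{column $i$ is not raised, or }v_i<v_j\}.$$
* If $t$ is in the leg, then $E(t)=\varnothing$. Its level is $\varepsilon+1$ if it is late, and $\varepsilon$ otherwise.

Finally, put $I_k=\{k'<k:w_{k'}>w_k\}$, and define
$$\boxed{\ \mathfrak m_\sigma=\prod_{t=1}^n x_t^{|E(t)|}y_t^{\ell(t)}\ \prod_{k=1}^c y_{w_k}^{|I_k|}.\ }$$

**Examples.** For $\mu=(2,1)$ we get:

| $u_1v_1u_2$ | 123 | 132 | 231 | 213 | 312 | 321 |
|---|---|---|---|---|---|---|
| $\mathfrak m_\sigma$ | $1$ | $x_2$ | $x_1$ | $y_1$ | $x_2y_1$ | $y_2$ |

For $\mu=(4,3,1)$, the filling $u=(7,2,6,4)$, $v=(5,8,3)$, $w=(1)$ gives $x_3x_4^2x_6^2\,y_1^2y_3y_5$.

### 3.2. The mean degree

**Lemma 2.** *The mean of $\deg\mathfrak m_\sigma$ over all fillings is $N/2$.*

*Proof.* Each domino is raised with probability $1/2$. Over the six relative orders of $u_1,v_1,w_k$, the level of $w_k$ takes the values $0,1,1,1,1,2$. Each pair of leg cells contributes $1/2$ on average to $\sum_k|I_k|$. So the mean $\mathbf y$-degree is
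$$\frac b2+c+\frac12\binom c2=\frac{N_y}2.$$

Split the $\mathbf x$-degree over pairs of columns $i<j$. The pair contributes the number of $t$ in column $j$ with $i\in E(t)$, plus the number of $t$ in column $i$ with $j\in E(t)$. This depends only on the relative order of their entries in the first two rows. We claim that its mean is $\lambda_j/2$.

If $i>b$, the contribution is $1$ when $u_j<u_i$ and $0$ otherwise, so the mean is $1/2$. If $i\le b<j$, the table for $(2,1)$ above gives mean $1/2$.

If $j\le b$, list the columns of the four entries in increasing order of the entries. The contributions are:

| raised columns | $iijj$ | $ijij$ | $ijji$ | $jiij$ | $jiji$ | $jjii$ |
|---|---|---|---|---|---|---|
| neither | 1 | 0 | 1 | 1 | 2 | 2 |
| $i$ only | 1 | 0 | 1 | 0 | 1 | 0 |
| $j$ only | 1 | 1 | 2 | 1 | 2 | 2 |
| both | 1 | 1 | 2 | 0 | 1 | 0 |

The 24 entries sum to 24, which proves the claim. Hence the mean $\mathbf x$-degree is $N_x/2$. ∎

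### 3.3. Independence

Take $\beta_1=\beta_2=0$, and let all other parameters be indeterminates. Define
$$f_\sigma=\prod_t\Big(y_t^{\ell(t)}\prod_{i\in E(t)}(x_t-\alpha_i)\Big)\ \prod_{k=1}^c\prod_{k'\in I_k}(y_{w_k}-\beta_{k'+2}).$$
Its highest homogeneous part is $\mathfrak m_\sigma$.

For a filling $\rho$, define a functional $\phi_\rho$ in two steps. First apply $\partial_{y_{v_j}}-\partial_{y_{u_j}}$ for each raised domino of $\rho$. Then evaluate at $(x_t,y_t)=(\alpha_j,\beta_r)$, where $(j,r)$ is the cell of $t$ in $\rho$.

Evaluation at $0$, with or without first applying $\partial_{y_v}-\partial_{y_u}$, kills the ideal $(y_u+y_v,\ y_uy_v)$. So $\phi_\rho$ factors through $Q$, by (2).

**Lemma 3.** *For a suitable linear order on fillings, the matrix $\big(\phi_\rho(f_\sigma)\big)$ is triangular with nonzero diagonal.*

*Proof.* The $\mathbf y$-variables of the first two rows of $\sigma$ occur in $f_\sigma$ only through the product of the $y_{v_j}$ over raised columns. Hence $\phi_\sigma(f_\sigma)$ is a product of indeterminates and differences of distinct indeterminates. It is nonzero.

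Now suppose $\phi_\rho(f_\sigma)\ne0$. Unqualified notation refers to $\sigma$. The $\mathbf x$-factors of $f_\sigma$, and its divisibility by $\mathbf y^\ell$, give two facts.

* **(X)** The column of $t$ in $\rho$ is not in $E(t)$.
* **(Y)** Every $t$ with $\ell(t)\ge1$ lies in the leg of $\rho$ or in a raised domino of $\rho$. Each such domino contains at most one such $t$. If $\ell(t)=2$, then $t$ lies in the leg of $\rho$.

*Step 1: a coarse order.* Let $e(\sigma)$ be the number of raised columns other than the first. Let $U(\sigma)$ consist of the $v_j$ in raised columns, together with the leg if $\varepsilon(\sigma)=1$. All elements of $U(\sigma)$ have positive level. Order the triples
$$\kappa(\sigma)=\Big(e(\sigma),\ \varepsilon(\sigma),\ -\sum_{t\in U(\sigma)}t\Big)$$
lexicographically. We claim that $\kappa(\rho)\ge\kappa(\sigma)$, and that equality implies $U(\rho)=U(\sigma)$.

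If $\varepsilon(\sigma)=0$, then $1\in E(t)$ for every $t\in U(\sigma)$. By (X) and (Y), these entries lie in distinct raised dominoes of $\rho$ outside column $1$. So $e(\rho)\ge e(\sigma)$.

If $\varepsilon(\sigma)=1$, then $|U(\sigma)|=c+e(\sigma)+1$. So (Y) gives $e(\rho)+\varepsilon(\rho)\ge e(\sigma)+1$.

In both cases $(e,\varepsilon)(\rho)\ge(e,\varepsilon)(\sigma)$. Suppose equality holds. Then each raised domino of $\rho$ contains exactly one element of $U(\sigma)$, and any remaining elements of $U(\sigma)$ fill the leg of $\rho$. Replacing each of the former by the smaller entry of its domino turns $U(\sigma)$ into $U(\rho)$. This proves the claim.

*Step 2: fillings with the same $\kappa$ and the same $U$.* Scan $U$ in decreasing order, and then $[n]\setminus U$ in increasing order. Label an entry $0$ if it is in the leg, and by its column otherwise. Order the resulting words using these priorities, highest first:

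* at $t\in U$: the labels $0,1,\dots,a$;
* at $t\notin U$: the label $0$, then the columns by decreasing $q_j(t)$, with ties broken by increasing $j$.

The labels on $U$ determine the raised columns and their entries $v_j$. So for $t\notin U$, the numbers $q_j(t)$ depend only on labels already scanned, as required.

Let $t$ be the first scanned entry with different labels, say $j$ in $\sigma$ and $i$ in $\rho$. We show that $i$ has lower priority than $j$. Suppose it has higher priority. Then $j\ge1$, and there are three cases.

(a) *$i\ge1$.* If $t\notin U$, then $i\in E(t)$ by definition. If $t\in U$, then $i<j$. The label $i$ has not yet been scanned, since it occurs only once on $U$ in $\rho$. So in $\sigma$, column $i$ is not raised or has $v_i<t$, and again $i\in E(t)$. This contradicts (X).

For the other cases put $p=\min(u_1,v_1)$. This is the first scanned entry with label $1$ in $\sigma$. The late leg entries are exactly the leg entries scanned after $p$.

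(b) *$i=0$, and $t$ is scanned before $p$.* Then $j\ge2$. If $t\in U$, then column $1$ is not raised or has $v_1<t$. If $t\notin U$, then $\varepsilon=0$ and $q_1(t)=2$. In either case $1\in E(t)$. This contradicts (X), because the leg lies in column $1$.

(c) *$i=0$, and $t$ is not scanned before $p$.* Every late leg entry of $\sigma$ lies in the leg of $\rho$, by (Y). Indeed, if $\varepsilon=1$, it has level $2$. If $\varepsilon=0$, it has level $1$ and is not in $U$, while each raised domino of $\rho$ already contains an element of $U$. All other leg entries of $\sigma$ are scanned before $t$, so they also lie in the leg of $\rho$. The two legs therefore have the same entries, contradicting $i=0\ne j$.

*Step 3: fillings that also have the same word.* Now $\rho$ and $\sigma$ differ at most by a permutation of the leg. If they differ, let $t$ be the smallest entry that moves, say $t=w_k(\sigma)=w_{k'}(\rho)$. Then $w_{k'}(\sigma)>t$. If $k'<k$, then $k'\in I_k$, and the factor $y_t-\beta_{k'+2}$ makes $\phi_\rho(f_\sigma)$ vanish. Hence $k'>k$.

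Order fillings by $\kappa$, then by any fixed order on the sets $U$, then by their words. Break the remaining ties lexicographically by the rows of the leg entries, taken in increasing order of entries. We have shown that $\phi_\rho(f_\sigma)\ne0$ implies $\rho\ge\sigma$. ∎

The $n!$ polynomials $f_\sigma$ are thus a basis of $Q$. By Lemma 2, Proposition 1(1) applies with both lists equal to $(f_\sigma)$. This proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1. The monomials

Let $\mu$ be arbitrary, and read columns from bottom to top.

* $\mathcal L_0$ consists of the fillings whose columns all increase.
* $\mathcal L_1$ consists of the fillings whose columns increase, except that in exactly one column the top entry is smaller than the entry below it.
* $\mathcal H_0$ and $\mathcal H_1$ are defined by reversing all these inequalities.

In $\mathcal L_1$ and $\mathcal H_1$, call the exceptional column *special*. Write $s$ for its index, $m\ge2$ for its height, and $v$ for its top entry. For $\mathcal L_0$ and $\mathcal H_0$, ignore every clause below that mentions $s$, $m$ or $v$.

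For each family separately we define levels $\ell(t)$ and sets of columns $E(t)$, and put
$$\boxed{\ \mathfrak m_\sigma=\prod_t x_t^{|E(t)|}y_t^{\ell(t)}.\ }$$

**The families $\mathcal L_d$.** The entry $v$ has level $1$, and $E(v)=\{1,\dots,s-1\}$. All other entries have level $0$. Let $\prec$ be the natural order on columns, with $s$ moved to the *last* place. Let $q_i(t)$ count the entries of level $0$ in column $i$ that are at least $t$. For $t\ne v$ in column $j$, put
$$E(t)=\{i:q_i(t)>q_j(t)\}\cup\{i\prec j:q_i(t)=q_j(t)\}.$$

**The families $\mathcal H_d$.** An entry in row $r$ has level $r-1$, except that $\ell(v)=m-2$. Let $\prec$ be the natural order on columns, with $s$ moved to the *first* place. Let $\zeta_{i,h}$ be the smallest entry of level $h$ in column $i$, or $0$ if there is none. Column $i$ *covers* an entry $t$ of level $h$ if
$$\zeta_{i,h+1}<t<\zeta_{i,h}.$$
For $t\ne v$ in column $j$, let $E(t)$ consist of the columns $i\prec j$ that cover $t$, together with $s$ if $\ell(t)=m-1$ and $s<j$. Let $E(v)$ consist of all columns that cover $v$.

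In every case, $E(t)$ omits the column containing $t$.

### 4.2. Independence

Define the *weight* of $\mathbf y^\eta$ to be $\sum_t t\,\eta_t$. Let $B\subseteq[n]$ have size $m$, and put $D=\binom m2$. For each of the four families, call $\mathbf y^\ell$ *standard* if it comes from a one-column filling of that type with entries $B$.

**Lemma 4.** *The standard monomials for $\mathcal L_0,\mathcal L_1,\mathcal H_0,\mathcal H_1$ are bases of $C(B)$ in degrees $0,1,D,D-1$, respectively. Any other monomial of the same degree is a linear combination of standard monomials of smaller weight, provided in the last case that its exponents are a rearrangement of $(0,1,\dots,m-2,m-2)$.*

*Proof.* Degree $0$ is trivial. In degree $1$, the standard monomials are the $y_v$ with $v\ne\max B$, and the only relation is $\sum_{t\in B}y_t=0$.

In degree $D$, a monomial is zero unless its exponents are a permutation of $(0,\dots,m-1)$. All such monomials agree up to sign. By the rearrangement inequality, the standard one is the unique one of least weight.

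Identify $C(B)_{D-1}$ with the dual of $C(B)_1$ using $\int$. Let $\delta_p$ extract the coefficient of $y_p$ from a linear form. A monomial with the stated exponents, having exponent $m-2$ at $p$ and $p'$, gives the functional $\pm(\delta_p-\delta_{p'})$.

The standard monomial with top entry $v\ne\min B$ gives $\pm(\delta_v-\delta_{\min B})$, and these functionals form a basis. Our monomial is thus a signed sum of the standard monomials with top entry in $\{p,p'\}\setminus\{\min B\}$. Finally, the standard monomial with top entry $v$ is the unique rearrangement of least weight among those with exponent $m-2$ at $v$. ∎

Take all $\beta_r=0$, and put
$$f_\sigma=\prod_t\Big(y_t^{\ell(t)}\prod_{i\in E(t)}(x_t-\alpha_i)\Big).$$

**Lemma 5.** *The $f_\sigma$ with $\sigma\in\mathcal L_d$ form a basis of $Q_d$. Those with $\sigma\in\mathcal H_d$ form a basis of $Q_{N_y-d}$.*

*Proof.* Fix one of the families. The columns of a filling $\rho$ specify a factor of (2). Let $b_\rho$ equal $\mathbf y^{\ell_\rho}$ in that factor and $0$ in all others. By Lemma 4, the $b_\rho$ form a basis of the required component of $Q$.

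The coefficient of $b_\sigma$ in $f_\sigma$ is a product of differences of distinct $\alpha$'s, so it is nonzero. Suppose $b_\rho$ occurs in $f_\sigma$. Then fact (X) of §3.3 holds again.

First consider $\mathcal H_1$, and let $m$ be the special height of $\sigma$. On each nonspecial column $j$ of $\rho$, the exponents $\ell_\sigma$ must be a permutation of $(0,\dots,\lambda_j-1)$. The exponent $m-1$ occurs only $\mu_m-1$ times in $\ell_\sigma$, but there are $\mu_m$ columns of height at least $m$. So the special height of $\rho$ is at least $m$. If it equals $m$, the special column of $\rho$ receives the remaining exponents $(0,\dots,m-2,m-2)$.

Order fillings first by increasing special height (for $\mathcal H_1$ only), then by decreasing weight of $\mathbf y^\ell$, then by any fixed order on the vectors $\ell$. By Lemma 4, it remains to treat the case $\ell_\rho=\ell_\sigma$, with equal special heights in the case of $\mathcal H_1$.

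Scan the entries by decreasing level, and in increasing order within each level. Record their columns. This word, together with $\ell$, determines the filling. We will specify priorities with the following property: if the words first differ at $t$, and the column $i$ of $t$ in $\rho$ has higher priority than its column $j$ in $\sigma$, then $i\in E_\sigma(t)$. By (X), this proves triangularity.

For $\mathcal L_d$, use the natural order at level $1$. At level $0$, use decreasing $q_i(t)$, with ties broken by $\prec$. These priorities depend only on the prefix, and $E(t)$ is exactly the set of columns with higher priority than $j$.

For $\mathcal H_0$, use the natural order. For $\mathcal H_1$, use the natural order at levels $h\ge m-1$. After these levels are scanned, $s$ is known: it is the column of height $m$ with no entry of level $m-1$. At lower levels use $\prec$, with one exception: within level $m-2$, move $s$ to the last place once it has occurred.

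To check the property for $\mathcal H_d$, let $t$ have level $h$. If $h=m-1$ and $i=s(\sigma)$, then $s<j$, so $i\in E(t)$.

In every other case, column $i$ has an entry of level $h$ in both fillings. None of these was scanned before $t$, since only a special column can have two, and it has last priority after the first. So $t=\zeta_{i,h}(\rho)$, and
$$\zeta_{i,h+1}(\sigma)=\zeta_{i,h+1}(\rho)<t<\zeta_{i,h}(\sigma).$$
Thus $i$ covers $t$ in $\sigma$. Moreover, either $t=v$ or $i\prec j$. Hence $i\in E(t)$. ∎

### 4.3. The mean degree

We need one identity about walks that start at height $0$ and take steps $\pm1$.

**Lemma 6.** *Among all walks with $m$ up steps and $m'$ down steps, let $D_h$ be the total number of down steps starting at height $h$. Then*
$$D_1-D_2=\begin{cases}0&\text{if }m'<m,\\[2pt] \binom{m+m'}{m-1}&\text{if }m'\ge m.\end{cases}$$

*Proof.* Put $L=m+m'$ and $\delta=m-m'$. Let $W_p(h)$ count the walks of length $p$ ending at height $h$, and set
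$$S(h,g)=\sum_{p+p'=L-1}W_p(h)W_{p'}(g).$$
This is even in each argument.

A walk ending at a positive height factors uniquely as a first passage to height $1$ followed by another walk. Moving this first passage from the second walk to the front of the first gives $S(h,g)=S(h+1,g-1)$ for $h\ge0$ and $g\ge1$. Hence $S(h,g)=S_{|h|+|g|}$, where $S_k=S(k,0)$.

Cutting a walk at a marked down step gives $D_h=S(h,\delta-h+1)$. If $\delta\ge1$, then $D_1=D_2=S_{1+\delta}$. If $\delta\le0$, then $D_1-D_2=S_{h-1}-S_{h+1}$ with $h=2-\delta$. Using $W_{p+1}(h)=W_p(h-1)+W_p(h+1)$, we find
$$S_{h-1}-S_{h+1}=\sum_{p+p'=L-1}\big(W_{p+1}(h)W_{p'}(0)-W_p(h)W_{p'+1}(0)\big).$$
The sum telescopes to $W_L(h)=\binom L{m-1}$. ∎

**Lemma 7.** *For $d\in\{0,1\}$, if the families are nonempty, the mean $\mathbf x$-degrees of $\mathfrak m_\sigma$ on $\mathcal L_d$ and on $\mathcal H_d$ add up to $N_x$.*

*Proof.* For $d=1$, each family has $(\lambda_s-1)\,n!/\prod_j\lambda_j!$ members with special column $s$. We may therefore fix $s$.

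Split the $\mathbf x$-degree over pairs of columns as in Lemma 2. The relative order of the entries in two columns is uniformly distributed over the admissible orders. It suffices to show that, for each pair, the two mean contributions add up to the smaller height.

Write $[\,\cdot\,]$ for the indicator of a condition. For disjoint decreasing sequences $z=(z_1>\dots>z_p)$ and $z'=(z'_1>\dots>z'_{p'})$, put $z_{p+1}=z'_{p'+1}=0$ and
$$T(z,z')=\#\{r\le\min(p,p'):\ z_{r+1}<z'_r<z_r\}.$$

Suppose that in $\mathcal L_d$ the entries of level $0$ in two columns are $z$ and $z'$, and that the column of $z'$ comes first in $\prec$. For $r\le\min(p,p')$, the entry $z_r$ contributes exactly when $z'_r>z_r$, and $z'_r$ contributes exactly when $z'_r<z_{r+1}$. Entries with larger $r$ contribute nothing. So the entries of level $0$ contribute
$$\min(p,p')-T(z,z').\tag{3}$$

*Two nonspecial columns $i<j$.* Let their entries, sorted decreasingly, be $z$ and $z'$. The contributions are $\lambda_j-T(z',z)$ in $\mathcal L_d$ and $T(z,z')$ in $\mathcal H_d$.

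The $r$-th condition in $T(z,z')$ says that the $2r$ largest entries consist of $r$ from each column, and that the smallest of them lies in $z'$. Exchanging the columns of these $2r$ entries is a bijection onto the arrangements satisfying the $r$-th condition in $T(z',z)$. So the two values of $T$ have the same mean, as required.

*The special column $s$ and another column $j$, of height $m'$.* Write the entries of column $s$ as $z_1>\dots>z_{m-1}$ together with $v$. Write those of column $j$ as $z'$, and put $T=T(z,z')$. Let $\Omega$ be the set of all relative orders of $z,v,z'$, with $v$ unrestricted. Put
$$\chi=[\,m'\ge m-1\text{ and }z'_m<v<z'_{m-1}\,].$$

In $\mathcal L_1$ the admissible orders are those with $v<z_1$. By (3), the contribution is
$$[j<s]+\min(m-1,m')-T.$$
In $\mathcal H_1$ the admissible orders are those with $v>z_{m-1}$. The contribution is
$$[s<j\text{ and }m'=m]+T+\chi.$$

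The constant terms add up to $\min(m,m')$, and the two sets of admissible orders have equal size. So we must prove that $\sum_{v<z_1}T=\sum_{v>z_{m-1}}(T+\chi)$. Taking complements in $\Omega$, this becomes
$$\sum_{v<z_{m-1}}(T+\chi)-\sum_{v>z_1}T=\sum_\Omega\chi.\tag{4}$$

The condition $\chi=1$ inserts $v$ at a prescribed place in the chain $z'$. Therefore
$$\sum_\Omega\chi=[m'\ge m-1]\binom{m+m'}{m-1}.$$

In each sum on the left of (4), $z$ and $v$ form a chain of length $m$. Read all entries in decreasing order, stepping up for column $s$ and down for column $j$. This gives every walk of Lemma 6 exactly once.

If $v>z_1$, the $r$-th condition in $T$ says that the $r$-th down step starts at height $2$. So the second sum is $D_2$.

If $v<z_{m-1}$ and $r\le m-2$, the $r$-th condition says that the $r$-th down step starts at height $1$. When $m'\ge m-1$, the remaining terms of $T+\chi$ are
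$$[z'_{m-1}<z_{m-1}]+[z'_m<v<z'_{m-1}]=[v<z'_{m-1}<z_{m-1}]+[z'_m<v].$$
The first term on the right says that down step $m-1$ starts at height $1$. The second says the same of down step $m$ if $m'\ge m$, and equals $1$ if $m'=m-1$. No later down step can start at height $1$.

The left side of (4) is therefore
$$D_1-D_2+[m'=m-1]\binom{2m-1}{m}.$$
By Lemma 6, this equals the right side. ∎

Lemmas 5 and 7 verify the hypotheses of Proposition 1(2) over every field. This proves Theorem B. ∎
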